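# Picard groups of even ring spectra modulo powers of an arbitrary regular sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy, Li and Zhang computed the Picard group of a complete regular local even ring spectrum modulo powers of a regular system of parameters. We remove the assumptions that the ring is local or complete and that the sequence generates the maximal ideal. Over an even $\mathbb E_3$-ring with regular Noetherian homotopy, any regular sequence of length $r$ is allowed, provided the exponents are at least $r+2$. Some bound on the exponents is necessary, and for $r=1$ we find the optimal one. We also give a negative answer to their question on Picard groups of $K(n)$-local generalized Moore algebras.

## 1. Introduction

Let $R$ be an $\mathbb E_2$-ring with $R_*=\pi_*R$ even. Let $f_1,\dots,f_r$ be a homogeneous regular sequence in $R_*$, with $r\ge1$, and put $I=(f_1,\dots,f_r)$. As in [LLZ, §2.3], which follows Hahn and Wilson, fix an $\mathbb E_2$-map $\mathbb S[x_1,\dots,x_r]\to R$ sending $x_i$ to $f_i$. For $a_i\geq1$, base change of the truncated polynomial algebra gives an $\mathbb E_1$-$R$-algebra
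$$A=R/(f_1^{a_1},\dots,f_r^{a_r}),$$
which we call a *standard quotient*. An *$\mathbb E_2$-refinement* is a map of $\mathbb E_2$-rings $R\to A$ inducing this algebra structure. We write $\operatorname{Pic}(A_*)$ for the group of invertible graded $A_*$-modules.

### Previous results

Baker–Richter [BR] and Mathew–Stojanoska [MS] proved that Picard groups are algebraic for even $\mathbb E_\infty$-rings under regularity hypotheses. The rings $A_*$ are usually not regular. For them, the best results I know are those of Levy, Li and Zhang [LLZ].

* Their main theorem assumes that $R_*$ is complete regular local and that $I$ is its **maximal ideal**. It says that $\operatorname{Pic}(A)$ is generated by $\Sigma A$.
* For an $\mathbb E_3$-ring $R$, they show that $\operatorname{Pic}(R/v^{n+1})\to\operatorname{Pic}(R/v^n)$ is injective if $n\ge3$, $R/v$ has a unital multiplication, and $\pi_{-1-n|v|}(R/v)=0$. Here $R/v^n$ has Burklund's $\mathbb E_2$-structure [Bu]. They ask about surjectivity.

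Li–Zhang [LZ] and Ben-Moshe [BM] describe the limit of the module categories of such quotients. Our results concern a single quotient.

### New results

**Theorem A.** *Let $R_*$ be Noetherian, and let $A$ be a standard quotient with an $\mathbb E_2$-refinement. Assume one of the following.*

* **(a)** *$R_*/I$ is reduced. The exponents $a_i\ge1$ are arbitrary.*
* **(b)** *$R$ is an $\mathbb E_3$-ring, $R_*$ is regular at each associated prime of $R_*/I$, and $a_i\ge r+2$ for all $i$. If $r=1$, it suffices that $a_1\ge2$.*

*Then:*

1. *Base change $\operatorname{Pic}(\operatorname{Mod}(R)^\wedge_I)\to\operatorname{Pic}(A)$ is an isomorphism.*
2. *If $R_*$ is regular at every prime containing $I$, then $\pi_*$ gives an isomorphism $\operatorname{Pic}(A)\cong\operatorname{Pic}(A_*)$.*

The main theorem of [LLZ] is the case of (a) in which $R_*$ is complete local and $R_*/I$ is a graded field. The bound in (b) depends only on the length of the sequence.

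**Corollary B.** *Let $R$ be an even $\mathbb E_\infty$-ring with $R_*$ regular Noetherian. Let $f_1,\dots,f_r$ be any homogeneous regular sequence, and let $a_i\ge r+2$. The tensor product $A$ of Burklund's $\mathbb E_2$-algebras $R/f_i^{a_i}$ has $\operatorname{Pic}(A)\cong\operatorname{Pic}(A_*)$. In particular, for Lubin–Tate theory,*
$$\operatorname{Pic}\big(E_n/(f_1^{a_1},\dots,f_r^{a_r})\big)=\mathbb Z/2 .$$

**Corollary C.** *Let $R$ be an even $\mathbb E_3$-ring with $R_*$ a Noetherian normal domain, and let $v$ be a nonzero homogeneous nonunit. Then $\operatorname{Pic}(R/v^{n+1})\to\operatorname{Pic}(R/v^n)$ is bijective for all $n\ge3$.*

**Proposition D.** *Both conclusions of Theorem A can fail when $r=a_1=1$, even if $R\to A$ is a map of $\mathbb E_\infty$-rings and $R_*$ is regular.*

So the bound for $r=1$ is optimal. I do not know the optimal bound for $r\ge2$.

Levy, Li and Zhang also ask whether $\operatorname{Pic}(\mathrm{Sp}_{K(n)})$ surjects onto the Picard group of a $K(n)$-local generalized Moore algebra at large primes. This fails at every height $n\geq2$.

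**Theorem E.** *Let $n\ge2$, $2p-1>n^2$ and $(p-1)\nmid n$. For every $m$ there is a generalized Moore $\mathbb E_2$-algebra $M$ of type $n$ such that $\operatorname{Pic}(L_{K(n)}M)$ contains $(\mathbb Z/p)^m$. For $m\ge3$, the map $\operatorname{Pic}(\mathrm{Sp}_{K(n)})\to\operatorname{Pic}(L_{K(n)}M)$ is not surjective.*

### Method

The proof in [LLZ] passes down from $A$ to a field. We instead lift invertible modules from $A$ to the completion of $R$. As in classical lifting theory [ADS], the obstructions lie in an $\operatorname{Ext}^2$ group, and here that group need not vanish.

We represent each obstruction by an element of $I^q$. Testing on discrete valuations shows that this element is integral over $I^{2q}$. The Briançon–Skoda theorem then puts it in $I^{2q-r+1}$, which is enough to continue the lift.

## 2. Conventions

Write $\mathcal C$ for the monoidal category of $R$-modules, and $\otimes$ for $\otimes_R$. Algebras and bimodules are taken in $\mathcal C$. Left modules over an algebra are right-tensored over $\mathcal C$, and
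$$\operatorname{Hom}(M,M'\otimes Y)\simeq\operatorname{Hom}(M,M')\otimes Y$$
when $M$ is perfect. If $R$ is $\mathbb E_3$, then $\mathcal C$ is braided and $R_*$ acts centrally on all categories of modules and bimodules. We often suppress even suspensions.

Elements and primes are homogeneous. Localization at $\mathfrak p$ inverts the homogeneous elements outside $\mathfrak p$, and $R\to R_{\mathfrak p}$ retains the $\mathbb E_2$- or $\mathbb E_3$-structure. Regularity at $\mathfrak p$ means that the maximal homogeneous ideal of $(R_*)_{\mathfrak p}$ is generated by a regular sequence. In that case $(R_*)_{\mathfrak p}$ is a regular domain in the ordinary sense.

Let $P=\mathbb S[\mathbb N^r]$, an $\mathbb E_\infty$-ring with its $\mathbb Z^r$-grading by weight. The $\mathbb E_2$-ring $\mathbb S[x_1,\dots,x_r]$ is obtained from $P$ by the $\mathbb E_2$-monoidal shearing functor [HW]. So our fixed map gives a colimit-preserving monoidal functor
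$$F:\{\text{graded }P\text{-modules}\}\to\mathcal C,\qquad F(x_i)=f_i,$$
which takes weight shifts to even suspensions.

Let $P_a=P/(x_1^{a_1},\dots,x_r^{a_r})$ be the weight truncation, and put
$$A=F(P_a),\qquad B=F(\mathbb S)=R/(f_1,\dots,f_r).$$
Since $P_a$ is commutative, $F$ takes graded $P_a$-modules to $A$-bimodules. We use four standard facts.

**(F1)** As an $A$-bimodule, $A$ is a finite extension of even suspensions of $B$, with last quotient $A\to B$. Also $\operatorname{gr}_IR_*=B_*[y_1,\dots,y_r]$ and $\operatorname{gr}_IA_*=B_*[y]/(y_i^{a_i})$.

**(F2)** The quotient of an even $\mathbb E_2$-ring by a regular sequence admits an $\mathbb E_1$-algebra structure over that ring [An, HW].

**(F3)** If the unit of an algebra $D$ induces $R_*/I\cong\pi_*D$, then $D\simeq B$ as an $R$-module under $R$. To see this, extend the unit over each $R/f_i$ and multiply.

**(F4)** For a regular sequence $z$, the completion $Y^\wedge_z=\lim_k R/(z_1^k,z_2^k,\dots)\otimes Y$ is the Bousfield localization at $R/(z)$. It is monoidal, since its acyclics are generated by the modules on which some $z_i$ is invertible.

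If $\pi_*(R/(z)\otimes Y)\cong R_*/(z)$, then $Y^\wedge_z\simeq R^\wedge_z$. Indeed, the terms of the tower are even and its maps are onto on homotopy, so the generator lifts to $Y^\wedge_z$.

**Lemma 1.** *If all $a_i\ge2$, the $(B,A)$-bimodule $B$ is a retract of $B\otimes B$, where $A$ acts on the second factor. Hence any $B$-module of the form $N=B\otimes_AM$ is a retract of $B\otimes N$.*

*Proof.* The modules $\mathbb S$ and $\mathbb S\otimes_P\mathbb S$ over $\mathbb S\otimes_PP_a$ have weights in $\{0,1\}^r$. The truncation of $\mathbb S\otimes_PP_a$ to these weights is $\mathbb S$. So the inclusion and projection of weight zero are module maps. Apply $F$. ∎

## 3. Endomorphisms of the reduction

Call a perfect $B$-module $N$ *scalar* if the unit induces $R_*/I\cong\pi_*\operatorname{End}_B(N)$. Since $B$ is only an $\mathbb E_1$-algebra, this notion replaces invertibility.

**Proposition 2.** *Let $M\in\operatorname{Pic}(A)$. Suppose that $B_*$ is reduced, or that $R$ is $\mathbb E_3$ and all $a_i\ge2$. Then $N=B\otimes_AM$ is scalar.*

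*Proof.* **Step 1: Hochschild cohomology.** For an $A$-bimodule $L$, put $Z(L)=\pi_*\operatorname{Hom}_{A\text{-}A}(A,L)$. We construct analogues of the operators of Eisenbud [Ei].

In one variable, the fibre of $P_a\otimes_PP_a\to P_a$ is, as a left module, $\Sigma P_a$ shifted up by weight $a$. This also holds as a bimodule, because the fibre occupies $a$ consecutive weights and $P_a\otimes_PP_a$ agrees with $P_a$ below weight $a$. The boundary map is therefore a bimodule self-map of $P_a$ of even degree, whose fibre is the free bimodule. Its telescope vanishes for weight reasons.

Tensor these maps together and apply $F$. We get commuting even self-maps $t_1,\dots,t_r$ of the bimodule $A$, with zero telescopes and total fibre $A\otimes A$. Thus $\operatorname{Hom}_{A\text{-}A}(A,L)$ is complete for each $t_i$, and its iterated cofibre by the $t_i$ is $L$.

Suppose $L$ is even. A $t_i$-complete spectrum with even cofibre of $t_i$ is even, as in (F4). By induction, $Z(L)$ is even and $(t)$-adically separated, and $t_1,\dots,t_r$ is a regular sequence on it with quotient $\pi_*L$. Consequently both $Z(L)$ and
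$$(t)Z(L)=\ker(Z(L)\to\pi_*L)$$
take cofibre sequences of even bimodules to short exact sequences.

The fibre of $A\to B$ is even, and the map from $\bigoplus_jA$ to it given by the $x_j$ is onto on homotopy. Hence
$$\ker\big((t)Z(A)\to Z(B)\big)=\sum_jx_j\,(t)Z(A).\tag{1}$$

The ring $Z(A)$ is commutative and acts centrally on the ring $Z(B)=\pi_*\operatorname{End}_{B\text{-}A}(B)$. So $\operatorname{gr}_{(t)}Z(B)=B_*[t_1,\dots,t_r]$. If $B_*$ is reduced, it follows that $Z(B)$ has no nonzero homogeneous nilpotents.

**Step 2: an action of $R_*$.** Put $E=\pi_*\operatorname{End}_A(M)$. Since $M$ is invertible, the unit $R_*\to E$ induces $A_*\cong E$. We construct a ring map $\lambda:R_*\to Z(A)$ such that:

* $\lambda$ lifts $R_*\to A_*$;
* evaluating $\lambda$ on $M$ induces an isomorphism $A_*\cong E$;
* each $\lambda(f_i)$ maps to zero in $Z(B)$.

If $R$ is $\mathbb E_3$ and all $a_i\geq 2$, take the central action. The element $f_i$ is null on the left $B$-module $B$. It is therefore null on the $(B,A)$-bimodule $B\otimes B$, and on its retract $B$ from Lemma 1.

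If $B_*$ is reduced, let $A_*$ act on the monoidal category of $A$-modules by tensoring on the left with endomorphisms of the unit. This commutes with the right action of $\mathcal C$, so it defines $\lambda:R_*\to A_*\to Z(A)$. The first property is clear, and the second holds because $M$ is invertible. The third holds because $\lambda(f_i)$ is nilpotent.

**Step 3: base change.** By (1), $\lambda(f_i)-x_i\in\sum_jx_j(t)Z(A)$. Elements of $(t)Z(A)$ vanish on the free module $A$, so they act nilpotently on the perfect module $M$. It follows that $(x_1,\dots,x_r)E=\lambda(I)E$.

By (F1), the associated graded of $E$ for this ideal is free of rank $\prod a_i$ over $E/(x)$. So the surjection
$$(E/(x))[y]/(y_i^{a_i})\to\operatorname{gr}E,\qquad y_i\mapsto x_i,$$
is an isomorphism. Hence $\operatorname{Tor}_j^{\mathbb Z[x]/(x_i^{a_i})}(\mathbb Z,E)=0$ for $j>0$.

The $P_a$-module $\mathbb S$ has a cell filtration realizing the usual free resolution of $\mathbb Z$. In one variable with $a\geq2$, it comes from splicing the cofibre sequences
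$$P_{a-1}\to P_a\to\mathbb S,\qquad\mathbb S\to P_a\to P_{a-1},$$
with weight shifts omitted. In general, take tensor products. As $M$ is perfect, this filtration gives a convergent spectral sequence from the above Tor groups to $\pi_*\operatorname{Hom}_A(M,B\otimes_AM)$. Thus
$$\pi_*\operatorname{End}_B(N)=E/\lambda(I)E.$$

In the $\mathbb E_3$ case, $\lambda$ induces the unit map $R_*\to E$. In the reduced case, $\lambda(I)E$ and the image of $I$ under the unit both equal the nilradical of $E$. In either case $N$ is scalar. ∎

## 4. Filtered lifts

A filtered object is a tower $\cdots\to Y^1\to Y^0$, extended constantly to negative indices. We use Day convolution. Put $Y(k)^s=Y^{s-k}$. Let $Y_{<q}$ be the tower with terms $Y^s/Y^q$ for $s\le q$ and zero afterwards. The functor $Y\mapsto Y_{<q}$ is a monoidal localization.

Applying $F$ to the $(x)$-adic filtration of $P$ gives a filtered algebra $R^\star$, with $\pi_*R^s=I^s$ and $\operatorname{gr}R^\star=B[y_1,\dots,y_r]$. Multiplication by $x_i$ gives a bimodule map $y_i:R^\star(1)\to R^\star$.

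For $q\geq1$, write $Q=R^\star_{<q}$ and let $\mathfrak a$ be the fibre of $R^\star\to Q$. On objects with $Y=Y_{<q}$, and on their $q$-fold shifts, $R^\star$-modules and $Q$-modules are the same thing.

Fix a scalar $B$-module $N$. A *$q$-lift* of $N$ is an $R^\star$-module $X=X_{<q}$ with an equivalence of graded modules $\operatorname{gr}X\simeq\operatorname{gr}Q\otimes_BN$. For such an $X$, put
$$T=(Q\otimes_{R^\star}X)_{<2q},\qquad J=(\mathfrak a\otimes_{R^\star}X)_{<2q}.$$
Then $\operatorname{gr}^sJ=\operatorname{gr}^sR^\star\otimes_BN$ for $q\le s<2q$, and $\operatorname{gr}^sJ=0$ otherwise.

The unit $\eta:X\to T$ is an $R^\star$-linear section of the action map $T\to X$, and its cofibre is $\Sigma J$. So there is a cofibre sequence of $Q$-modules
$$\Sigma J\to T\to X\xrightarrow{\,o(X)\,}\Sigma^2J.$$
This defines a class $o(X)\in H:=\pi_*\operatorname{Hom}_Q(X,J)$. It vanishes when $X$ is a suspension of $Q$.

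For a multi-index $\alpha$ with $q\le|\alpha|<2q$, let $x^\alpha\in H$ be the composite
$$X\to X(|\alpha|)_{<2q}\xrightarrow{y^\alpha}J.$$
The maps $o(X)$ and $x^\alpha$ are natural in $X$. They commute with localization and with tensoring on the right with an algebra.

**Lemma 3.**

1. *There is a filtration $H=H^q\supset\dots\supset H^{2q}=0$ in which $H^s/H^{s+1}$ is the free $B_*$-module on the $x^\alpha$ with $|\alpha|=s$.*
2. *If $o(X)\in H^m$, where $q\leq m\leq 2q$, then $X$ extends to an $m$-lift.*
3. *If $N$ has compatible $q$-lifts for arbitrarily large $q$, then $N\simeq B\otimes Y$ for some $R$-module $Y$.*

*Proof.* (1) Since $\operatorname{gr}X$ is induced from $N$, the filtered mapping object from $X$ to $J$ has graded pieces $\operatorname{Hom}_B(N,\operatorname{gr}^sJ)$. These are sums of even suspensions of $\operatorname{End}_B(N)$, one for each monomial. They are even, so the finite spectral sequence degenerates.

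(2) This is a variant of the descent tower of [LLZ]. By the proof of (1), $H^m$ is the kernel of $H\to\pi_*\operatorname{Hom}_Q(X,J_{<m})$. So $T_{<m}\to X$ has a $Q$-linear section $\sigma$. Let $X'$ be the pullback of the $R^\star$-linear maps
$$X\xrightarrow{\sigma}T_{<m}\xleftarrow{\eta}X.$$
Then $X'_{<q}\simeq X$.

On associated gradeds the section is unique, being determined in weight zero. The graded cospan is therefore obtained from the two units
$$\operatorname{gr}Q\to\operatorname{gr}Q\otimes_{\operatorname{gr}R^\star}\operatorname{gr}Q\leftarrow\operatorname{gr}Q$$
by tensoring with $N$ over $B$ and truncating. The map from $\operatorname{gr}R^\star$ to the pullback of these units has fibre $\operatorname{gr}\mathfrak a\otimes_{\operatorname{gr}R^\star}\operatorname{gr}\mathfrak a$. That fibre lies in weights at least $2q$, so $X'$ is an $m$-lift.

(3) The limit $X$ of the lifts has a complete filtration, and $\operatorname{gr}X=\operatorname{gr}R^\star\otimes_BN$. The bimodule $B=R^\star_{<1}$ is the total cofibre of $y_1,\dots,y_r$ on $R^\star$. So $B\otimes_{R^\star}X$ also has a complete filtration. Its associated graded is $N$ in weight zero. Hence its zeroth term $B\otimes X^0$ is $N$. ∎

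## 5. Testing on valuations

In this section $R$ is $\mathbb E_3$. A *test algebra* is an $\mathbb E_1$-algebra $V$ over an even $\mathbb E_2$-$R$-algebra $R'$ such that:

* $R'_*\to V_*$ is onto;
* $V_*$ is a graded discrete valuation ring;
* $IV_*$ is a nonzero proper ideal.

Both $B\otimes V$ and $R^\star\otimes V$ are algebras over $R'$, so $V_*$ is central in their homotopy rings. Let $\varpi$ be a uniformizer. Since $V_*$ has graded global dimension one, every $V$-module with homotopy of finite length is a sum of suspensions of modules $V/\varpi^k$.

**Lemma 4.** *Let $V$ be a test algebra. Let $N$ be a scalar $B$-module which is a retract of $B\otimes N$.*

1. *If $r=1$, then $N\otimes V$ is a suspension of $B\otimes V$.*
2. *If $X$ is a $(q+1)$-lift of $N$ and $q\ge2$, then the $R^\star\otimes V$-module $X_{<q}\otimes V$ is a suspension of $R^\star_{<q}\otimes V$.*
3. *The image of $\pi_*(R^s\otimes V)\to V_*$ is $I^sV_*$.*

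*Proof.* Renumber so that $IV_*=f_1V_*=\varpi^vV_*$, and write $f_j=\mu_jf_1$ in $V_*$. Put
$$W=V_*/f_1,\qquad\Lambda=\pi_*(B\otimes V),\qquad G=\pi_*(N\otimes V).$$

Even-degree endomorphisms of $V/\varpi^k$ are detected on homotopy. So $f_2,\dots,f_r$ are null on $V/f_1$. Thus $B\otimes V$ is a sum of $2^{r-1}$ suspensions of $V/f_1$, and the unit embeds $W$ in $\Lambda$.

**Step 1: the size of $G$.** By (F3), there are unit-preserving equivalences of $R'$-modules
$$\operatorname{End}_{B\otimes V}(N\otimes V)\simeq\operatorname{End}_B(N)\otimes V\simeq B\otimes V.\tag{2}$$
We claim that
$$\varpi^{v-1}G\ne0.\tag{3}$$
Otherwise a lift of $\varpi^{v-1}$ to $R'_*$ is null on the $V$-module $N\otimes V$. It is then null on the $B\otimes V$-module $B\otimes N\otimes V$, and on its retract $N\otimes V$. This contradicts (2).

The $B$-module $B\otimes N$ is an extension of $2^r$ suspensions of $N$, by the weight filtration of $\mathbb S\otimes_P\mathbb S$. So (2) shows that
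$$\pi_*\operatorname{End}_V(N\otimes V)=\pi_*\operatorname{Hom}_{B\otimes V}(B\otimes N\otimes V,N\otimes V)$$
has length at most $2^r\cdot2^{r-1}v$.

The endomorphisms of a sum of $2^{r-1}$ suspensions of $V/f_1$ already have length $2^{2r-2}\cdot2v$. Free submodules of a $W$-module split off, because $W$ is graded self-injective. Therefore:
$$\text{a }W\text{-free submodule of }G\text{ of rank }2^{r-1}\text{ is all of }G.\tag{4}$$
For $r=1$, statements (3) and (4) prove the first assertion.

**Step 2: the first differential.** The spectral sequence of the filtered algebra $R^\star\otimes V$ has $E_1=\Lambda[y]$. The $y_i$ and the elements of $W$ are central permanent cycles. For $j\ge2$, the class $y_j-\mu_jy_1\in\pi_*(R^1\otimes V)$ maps to zero in $V_*$. So there is an odd class $e_j\in\Lambda$ with
$$d_1e_j=y_j-\mu_jy_1.$$

The spectral sequence of $X\otimes V$ is a module over this one, with $E_1=G[y]/(y)^{q+1}$. Write its differential as $d_1=\sum_iy_i\xi_i$, where the $\xi_i$ are odd $W$-linear operators on $G$. Since $q\ge2$, the equation $d_1^2=0$ says that the $\xi_i$ anticommute and square to zero. The Leibniz rule gives
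$$\xi_i(e_jg)+e_j\xi_i(g)=\delta_{ij}\,g\qquad(i,j\ge2).$$

It follows that $G=\ker\xi_r\oplus e_r\ker\xi_r$ when $r\geq 2$. Moreover, $e_r$ is injective on $\ker\xi_r$, and this kernel is stable under $e_j$ and $\xi_j$ for $2\le j<r$. By induction,
$$G=\bigoplus_{U\subset\{2,\dots,r\}}e_U\Phi,\qquad\Phi=\bigcap_{j\ge2}\ker\xi_j.$$
Here $e_U$ is the product in decreasing order, and each $e_U$ is injective on $\Phi$. The same argument applies to $\Lambda$. Counting lengths there gives $\Lambda=\bigoplus_Ue_UW$.

By (3) and the centrality of $W$, there is a homogeneous $h\in\Phi$ with $Wh\cong W$. Then $\Lambda h$ is $W$-free of rank $2^{r-1}$. By (4), $G$ is the free $\Lambda$-module on $h$, and $\Phi=Wh$.

The class $\xi_1h$ lies in $\Phi$ and has parity opposite to $h$, so it is zero. Thus $d_1h=0$.

**Step 3: higher differentials.** The complex $(\Lambda[y],d_1)$ is the Koszul complex on the elements $y_j-\mu_jy_1$ of $W[y]$. Its homology is $W[y_1]$, which is even.

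In the spectral sequence of $X\otimes V$, the groups $E_2^s$ with $s<q$ therefore have the parity of $h$. So $h$ lifts to $\pi_*((X^0/X^q)\otimes V)$. The lift defines a map from a suspension of $R^\star_{<q}\otimes V$ to $X_{<q}\otimes V$. This map is an equivalence on associated gradeds, which proves the second assertion.

The spectral sequence of $R^\star\otimes V$ degenerates at $E_2=W[y_1]$. The class $cy_1^s$ detects $cf_1^s$. So the image of $\pi_*(R^s\otimes V)$ in $V_*$ has colength at least $sv$. It also contains $f_1^sV_*$, which proves the third assertion. ∎

We use the Briançon–Skoda theorem in the form proved by Lipman and Sathaye [LS]. If $I$ is generated by $r$ elements in a regular Noetherian ring, then the integral closure satisfies $\overline{I^k}\subset I^{k-r+1}$ for all $k\ge r$.

**Lemma 5.** *Suppose $R_*$ is a regular Noetherian domain, and let $k\ge r$. If $w\in R_*$ lies in $I^kV_*$ for every test algebra $V$, then $w\in I^{k-r+1}$.*

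*Proof.* We realize the Rees valuations of $I$ by test algebras. Let
$$D=\bigoplus_{j\in\mathbb Z}\overline{I^j}\,\tau^{-j}\subset R_*[\tau^{\pm1}],$$
where $\tau$ has degree zero and $I^j=R_*$ for $j\le0$. This is the normalization of the extended Rees algebra $R_*[\tau,I\tau^{-1}]$. By Briançon–Skoda it is a finite module over that algebra. So $D$ is a normal domain of finite type over $R_*$.

Let $\mathfrak q$ run over the minimal primes of $\tau D$, which are homogeneous. Each $D_{\mathfrak q}$ is a graded discrete valuation ring, and $0\ne ID_{\mathfrak q}\subset\tau D_{\mathfrak q}$.

Choose finitely many homogeneous algebra generators of $D$ over $R_*$. Let $R'$ be the localization of the corresponding even $\mathbb E_2$-$R$-algebra $R\otimes_{\mathbb S}\mathbb S[z_1,\dots,z_l]$ at the preimage of $\mathfrak q$. Then $R'_*\to D_{\mathfrak q}$ is a surjection of regular graded-local rings, so its kernel is generated by a regular sequence. By (F2), $D_{\mathfrak q}$ is the homotopy ring of a test algebra.

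Thus $w\in\tau^kD_{\mathfrak q}$ for every $\mathfrak q$. Normality gives
$$w\in R_*\cap\tau^kD=\overline{I^k}\subset I^{k-r+1}.\qquad∎$$

## 6. Proof of Theorem A

**Proposition 6.** *Assume (a) or (b), and let $M\in\operatorname{Pic}(A)$. Then $M\simeq A\otimes Y$ for some $R$-module $Y$.*

*Proof.* By Proposition 2, $N=B\otimes_AM$ is scalar. We first construct compatible lifts of $N$.

In Lemma 3, $H/H^m$ is an extension of free $B_*$-modules. So the condition $o(X)\in H^m$ can be checked after localizing at the associated primes $\mathfrak p$ of $B_*$.

**Case 1: (a) holds, or (b) holds with $r=1$.** Here $N_{\mathfrak p}$ is a suspension of $B_{\mathfrak p}$. Under (a), this is because $\pi_*B_{\mathfrak p}$ is a graded field and $N$ is scalar. Under (b), $R_{\mathfrak p}$ is itself a test algebra, and Lemmas 1 and 4 apply.

For any $q$-lift $X$, the homotopy of $\operatorname{gr}X_{\mathfrak p}$ therefore lies in one parity. The generator lifts, so $X_{\mathfrak p}$ is a suspension of $Q_{\mathfrak p}$. Hence $o(X)=0$, and $X$ extends to a $2q$-lift. Starting from the $1$-lift $N$, we get compatible lifts of all orders.

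**Case 2: (b) holds with all $a_i\ge r+2$.** The truncation below $r+2$ of the $(x)$-adic filtration of $P$ is a filtered $P_a$-algebra. So $R^\star_{<r+2}\otimes_AM$ is an $(r+2)$-lift of $N$.

Let $X$ be any $(q+1)$-lift with $q\ge r+1$, and put $o=o(X_{<q})$. We claim that $o\in H^{q+2}$. After localizing, we may assume that $R_*$ is a regular domain.

Suppose instead that $o\in H^m\setminus H^{m+1}$ with $m\le q+1$. By Lemma 3, we can write
$$o=\sum_{m\le|\alpha|<2q}c_\alpha x^\alpha,\qquad c_\alpha\in R_*,$$
where $c_\alpha\notin I$ for some $\alpha$ with $|\alpha|=m$. Put $w=\sum c_\alpha f^\alpha\in I^q$. By (F1), $w\notin I^{m+1}$.

Let $V$ be a test algebra. By Lemma 4, $X_{<q}\otimes V$ is a suspension of $Q\otimes V$, so $o\otimes V=0$. Multiplication by $c_\alpha$ and the maps $x^\alpha$ are natural. Hence $\sum c_\alpha x^\alpha$ is also null on $Q\otimes V$.

Evaluating on the unit shows that $w$ maps to zero in $\pi_*((R^q/R^{2q})\otimes V)$. Its image in $V_*$ therefore comes from $\pi_*(R^{2q}\otimes V)$. By Lemma 4, $w\in I^{2q}V_*$. Since $V$ was arbitrary, Lemma 5 gives
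$$w\in I^{2q-r+1}\subset I^{q+2}\subset I^{m+1}.$$
This contradiction proves the claim.

So $X_{<q}$ extends to a $(q+2)$-lift. Repeating with $q+1$ in place of $q$ gives compatible lifts of all orders.

**Conclusion.** In both cases Lemma 3 gives $N\simeq B\otimes Y$. Then $\operatorname{Hom}_R(Y,N)\simeq\operatorname{End}_B(N)$ is even. By (F1), the fibre of $M\to N$ is a finite extension of even suspensions of $N$. So $Y\to N$ lifts to $M$.

The resulting map $A\otimes Y\to M$ becomes an equivalence after applying $B\otimes_A-$. By (F1), it is an equivalence. ∎

*Proof of Theorem A(1).* By (F1), the monoidal functor $A\otimes-$ factors through $I$-completion. If $A\otimes Y\simeq A$, then $B\otimes Y\simeq B$, so $Y^\wedge_I\simeq R^\wedge_I$ by (F4). This proves injectivity.

Given $M\in\operatorname{Pic}(A)$, write $M\simeq A\otimes Y$ and $M^{-1}\simeq A\otimes Y'$ using Proposition 6. The same argument gives
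$$(Y\otimes Y')^\wedge_I\simeq R^\wedge_I\simeq(Y'\otimes Y)^\wedge_I.$$
So $Y^\wedge_I$ is invertible and maps to $M$. ∎

*Proof of Theorem A(2).* We finish with the residue field argument of [BR] and [LLZ]. Let $M$, $Y$ and $Y'$ be as above. Localize at a prime $\mathfrak p\supset I$. By regularity and (F2), there is an algebra $K=R/\mathfrak p$ whose homotopy is a graded field.

The module $K\otimes B$ is a nonzero sum of suspensions of $K$. So $K\otimes-$ inverts $B$-equivalences, and $K\otimes Y\otimes Y'\simeq K$. Both $K\otimes Y$ and $K\otimes Y'$ are free $K$-modules, and their ranks multiply. Hence $K\otimes Y$ has rank one.

By (F4), $Y^\wedge_{\mathfrak p}$ is a suspension of $R^\wedge_{\mathfrak p}$. So $M^\wedge_{\mathfrak p}$ is a suspension of $A^\wedge_{\mathfrak p}$. Both $M$ and $A$ have finitely generated homotopy over the Noetherian ring $R_*$, so their homotopy groups commute with completion. Thus $\pi_*M/\mathfrak p^k\cong A_*/\mathfrak p^k$ for all $k$, up to a fixed shift. By Nakayama's lemma and Krull's intersection theorem, the localized module $\pi_*M$ is free of rank one.

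Hence $\pi_*M$ is an invertible $A_*$-module. Conversely, an invertible graded $A_*$-module is projective, so it is realized by a unique $A$-module. These realizations respect tensor products. ∎

*Proof of Corollaries B and C.* By (F2), $R/f_i$ has a unital multiplication. So [Bu, Theorem 1.5] gives a tower of $\mathbb E_2$-$R$-algebras $R/f_i^a$ for $a\ge3$. By the comparisons with the descent tower in [LLZ, §§2.2–2.3], their underlying $\mathbb E_1$-algebras are standard quotients.

If $R$ is $\mathbb E_\infty$, their tensor product is the standard quotient for the product of the maps $\mathbb S[x_i]\to R$. Corollary B now follows from Theorem A(2).

A Noetherian normal domain is regular at the associated primes of a nonzero principal ideal. So Theorem A(1) identifies both groups in Corollary C, compatibly, with $\operatorname{Pic}(\operatorname{Mod}(R)^\wedge_v)$. ∎

## 7. Proof of Proposition D

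Let $C=\mathbb Z^{BS^1}$, so that $C_*=\mathbb Z[\beta]$ with $|\beta|=-2$. We first check that a standard quotient $C/\beta$ is equivalent to $\mathbb Z$ as an $\mathbb E_1$-$C$-algebra.

The $\mathbb E_1$-$\mathbb Z$-algebra $C/\beta\otimes_C\mathbb Z$ has homotopy $\mathbb Z\oplus\mathbb Ze$ with $|e|=-1$. In a strictly unital minimal $A_\infty$-model, each $m_k(e,\dots,e)$ has degree $-2$ and so vanishes. This algebra is therefore augmented. The composite $C/\beta\to C/\beta\otimes_C\mathbb Z\to\mathbb Z$ is the required equivalence.

Let $R=C[\beta^{-1}]=\mathbb Z^{tS^1}$, whose homotopy ring is regular. Map $C$ to $R$ using the fourth-power map of $S^1$, so that $\beta\mapsto4\beta$. The fibration $BC_4\to BS^1\to BS^1$ gives
$$A:=R\otimes_C\mathbb Z\simeq\mathbb Z^{tC_4}.$$
This $\mathbb E_\infty$-$R$-algebra is a standard quotient with $f_1=4\beta$ and $a_1=1$. Its homotopy ring is $(\mathbb Z/4)[\beta^{\pm1}]$.

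Perfect $A$-modules form the thick subcategory generated by the unit in the symmetric monoidal category
$$\operatorname{Fun}(BC_4,\operatorname{Perf}\mathbb Z)/\operatorname{Perf}(\mathbb Z[C_4]).$$
See Krause [Kr] for the Picard groups of such categories.

The sign representation $\mathbb Z^-$ squares to the unit. Since $\mathbb Z^-/2\cong\mathbb Z/2$, the object $\mathbb Z^-/4$ lies in this thick subcategory. Since $4=0$ in $\pi_0A$, the object $\mathbb Z^-$ is a retract of $\mathbb Z^-/4$. So $\mathbb Z^-$ defines an invertible $A$-module.

Its homotopy $\widehat H^{-*}(C_4;\mathbb Z^-)$ is $\mathbb Z/2$ in odd degrees and zero in even degrees. This is not an invertible $A_*$-module, so conclusion (2) fails. The proof of (2) used only conclusion (1) and regularity, so (1) fails too. ∎

## 8. Proof of Theorem E

Under the stated assumptions on $p$ and $n$, we use two known results.

* By [LLZ, §3.2], $\operatorname{Pic}(L_{K(n)}M)$ is finite and contains $H^1_c(\mathbb G_n;\pi_0(E_n\otimes M)^\times)$.
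* By [BSSW], $\operatorname{Pic}(\mathrm{Sp}_{K(n)})\cong\mathbb Z_p^2\oplus\mathbb Z/(2p^n-2)$.

The assumptions force $p>n$, so $p$ is odd. No finite quotient of the second group contains $(\mathbb Z/p)^3$. It therefore suffices to embed $(\mathbb Z/p)^m$ in the cohomology group.

**The algebra.** Put $\ell=p^n$ and $d_0=n+3$. By [Bu, Theorem 1.2], $\mathbb S/p^{d_0}$ is an $\mathbb E_{n+2}$-ring.

Suppose $M_i$ is a generalized Moore $\mathbb E_{k+1}$-algebra of type $i$, with $k\ge2$. The periodicity theorem [HS] gives $v\in\pi_*M_i$ with $BP$-Hurewicz image $v_i^{p^j}$ for some $j$. By [Bu, Theorem 1.4], $M_i/v^q$ is an $\mathbb E_k$-algebra for every $q>k$.

Take $q$ to be a suitable power of $p$ at each stage. We obtain an $\mathbb E_3$-algebra $M$ of type $n$ with
$$\Gamma:=\pi_0(E_n\otimes M)=W(\mathbb F_\ell)[[u_1,\dots,u_{n-1}]]/(p^{d_0},u_1^{d_1},\dots,u_{n-1}^{d_{n-1}}),$$
where $d_1,\dots,d_{n-1}$ are powers of $\ell$, each at least $\ell^m$.

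**Invariant units.** We claim that the elements
$$z_k=p^{d_0-1}\prod_{i=1}^{n-1}u_i^{d_i-\ell^k}\in\Gamma,\qquad0\le k<m,$$
are $\mathbb G_n$-invariant.

The class $v_i=u_iu^{1-p^i}$ is invariant modulo $(p,u_1,\dots,u_{i-1})$. So for $g\in\mathbb G_n$ and $\chi=g(u)/u$,
$$g(u_i)\equiv\chi^{p^i-1}u_i\pmod{p,u_1,\dots,u_{i-1}}.$$
Put $b_i=d_i/\ell^k$ and $s=\prod u_i^{b_i-1}$. Applying these congruences in increasing order of $i$ gives
$$g(s)\equiv\chi^{\sum(p^i-1)(b_i-1)}s\equiv s\pmod{p,u_1^{b_1},\dots,u_{n-1}^{b_{n-1}}}.$$
The second congruence holds because the maximal ideal kills $s$ in this quotient, and $\ell-1$ divides each $b_i-1$. Raising to the power $\ell^k$ and multiplying by $p^{d_0-1}$ proves the claim.

The $z_k$ are killed by $p$, and all their products vanish. They are linearly independent over $\mathbb F_p$ because $n\ge2$. So the elements $1+z_k$ generate a group $U\cong(\mathbb Z/p)^m$ of invariant units.

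**Cohomology classes.** Let $\zeta:\mathbb G_n\to\mathbb Z/p$ be the reduced determinant modulo $p$. It sends the central element $1+p$ to $n\ne0$. Each $\gamma\in U$ gives a continuous cocycle $g\mapsto\gamma^{\zeta(g)}$.

The element $1+p$ acts trivially on $\Gamma$, so every coboundary takes the value $1$ on it. Our cocycle takes the value $\gamma^n$ there. Hence $U\to H^1_c(\mathbb G_n;\Gamma^\times)$ is injective. ∎
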